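\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[ruled,noend,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\pre}{pre}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\Old}{Old}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\inc}{in}
\newcommand{\Rem}{\mathrm{Remove}}
\newcommand{\Rinit}{\mathscr{R}_{init}}

\title{A Short Proof of Three Bounds for Simulation\\ on Labelled Transition Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2013, C\'ec\'e gave three algorithms for the coarsest simulation included in a
given preorder on a labelled transition system. Their time and bit space bounds do
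not involve the size of the alphabet. We give a short, self-contained proof of all
three results. The base algorithm has a single operation, which splits blocks and
intersects sets of candidates with a set that is upward closed for the simulation
preorder. Its correctness needs neither transitivity nor antisymmetry of the
intermediate relations. The three bounds come from three implementations of this
algorithm, and one counting lemma serves for all of them.
\end{abstract}

\section{Introduction}

A state simulates another one if it can answer each of its moves, and go on doing so
from the states reached \cite{Mil71}. Merging states that simulate each other is a
standard way to shrink a system before verifying it. The quotient is often small, so
one wants algorithms whose cost depends on its size.

\subsection{Earlier Work}

Consider a system with $n$ states, $m$ transitions and $k$ classes of simulation
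equivalence. For Kripke structures, Henzinger, Henzinger and Kopke \cite{HHK95} (HHK)
reach $O(nm)$ time by shrinking, for each state, a set of candidate simulators.
Gentilini, Piazza and Policriti \cite{GPP03}, with a correction by van Glabbeek and
Ploeger \cite{GP08}, save space by working on blocks of states, in $O(k^2m)$ time.
Ranzato and Tapparo \cite{RT10} (RT) run HHK on blocks in $O(km)$ time. Their proof
describes the simulation preorder as a forward complete shell of an abstract domain,
and then refines a basic procedure twice.

Abdulla et al.\ \cite{ABH08} extend RT to labelled transition systems (LTS), and
Hol\'{\i}k and \v{S}im\'a\v{c}ek \cite{HS09} optimize this extension. In both, the
alphabet appears in the bounds. C\'ec\'e \cite[Theorems 15--17]{Cec13} removes it and
obtains the following results. Here $s$ is the number of pairs $(q,a)$ such that $q$
has an $a$-successor, and $b$ is the largest number of successors of such a pair.
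\begin{center}
\begin{tabular}{lll}
version & time & space in bits\\ \hline
compromise & $O(\min(k,b)\,km)$ & $O(k^2\log k+m\log m)$\\
time efficient & $O(km)$ & $O(ks\log n+m\log m)$\\
space efficient & $O(k^2m)$ & $O(k^2+m\log m)$
\end{tabular}
\end{center}
For unlabelled transitions, Ranzato \cite{Ran14} and C\'ec\'e \cite{Cec17} later found
better trade-offs, the second with $O(km)$ time and $O(k^2\log k+n\log n)$ bits. These
proofs keep the intermediate relations transitive and analyse transitions that are
maximal for them. They do not treat LTS, and we know of no proof of the table other
than the one in \cite{Cec13}.

\subsection{Our Contributions}

We prove the table again (Theorems~\ref{th:compromise}, \ref{th:time} and
\ref{th:space}), without relying on any of the results above. Three parts of the
original proof disappear.

\begin{itemize}
\item \emph{The theory of refiners.} The refinement step of \cite{Cec13} is defined by
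set differences. It also deletes a pair between the two halves of each split block, to
keep the relation on blocks antisymmetric. Its justification takes block-definable
relations, refiners, a case analysis (Theorem~9 there) and inductions on the splits
(Lemma~12 there). We omit that deletion. The step is then an intersection with an
upward closed set, and is sound whatever steps came before. Set differences enter
later, as a faster way of performing the same step.
\item \emph{The record of past blocks.} In \cite{Cec13}, deletions that remain to be
propagated refer to former blocks, kept in a structure of nodes over an ordered array
of states. We use a third value in the matrix of the current relation.
\item \emph{The second correctness proof.} The space efficient version of \cite{Cec13}
changes the algorithm, and needs its own proof and count. Here it only drops some
lists.
\end{itemize}

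What we contribute is this shorter route. The bounds are C\'ec\'e's, and the
algorithmic ingredients are known. Our operation $\Cut$ is a labelled form of the step
in the basic procedure of RT. Our closed sets are the elements of the shell used in
\cite{RT10}, and correspond to the $\mathscr{S}$-stability of \cite{Cec13}. Remembering
an earlier value of each set of candidates comes from HHK, and the counters come from
\cite{PT87,HHK95}. The initial refinement is in \cite{HS09,Cec13}, and the counting
follows \cite{RT10,ABH08,Cec13}. The second invariant of Lemma~\ref{lem:inv} is from
\cite{Cec13}. So is the idea that eliminates the alphabet, which is to compute the
$\Rem$ sets on demand, by scanning or by counting over the $s$ pairs $(q,a)$.

\section{Preliminaries}

An LTS is a triple $T=(Q,\Sigma,\rightarrow)$, with $Q$ and $\Sigma$ finite and
${\rightarrow}\subseteq Q\times\Sigma\times Q$. We put $n=|Q|$, $m=|{\rightarrow}|$
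and $\pre_a(X)=\{q\mid q\xrightarrow{a}q'\text{ for some }q'\in X\}$. The
\emph{state-letter} of a transition $q\xrightarrow{a}q'$ is $(q,a)$. There are
$s\le m$ state-letters, each with at most $b$ transitions.

For a relation $\mathscr{S}$ on $Q$, let
$\mathscr{S}(q)=\{r\mid(q,r)\in\mathscr{S}\}$. It is a \emph{simulation} if
\begin{equation}\label{eq:sim}
  \mathscr{S}(q)\subseteq\pre_a(\mathscr{S}(q'))
  \quad\text{for every transition }q\xrightarrow{a}q'.
\end{equation}
Fix a preorder $\Rinit$ on $Q$. The simulations included in $\Rinit$ comprise the
identity and are closed under union and composition. So there is a greatest one,
written $\preceq$, and it is a preorder. A \emph{class} is an equivalence class of
${\preceq}\cap{\succeq}$, and $k$ is the number of classes.

A preorder is represented by its antisymmetric \emph{partition-relation pair}: the
partition into sets of mutually related states, together with the order induced on
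these sets. As in \cite{Cec13}, we are given $T$ and the pair $(P_{init},R_{init})$ of
$\Rinit$, and we must compute the pair $(P_{sim},R_{sim})$ of $\preceq$.

\section{Underlying Theory}

Call $X\subseteq Q$ \emph{closed} if $q\in X$ and $q\preceq r$ imply $r\in X$. A closed
set is a union of classes, and an intersection of closed sets is closed.

\begin{lemma}\label{lem:closed}
Each set $\Rinit(q)$ is closed. If $X$ is closed, so is $\pre_a(X)$.
\end{lemma}
\begin{proof}
The first claim holds because $\Rinit$ is transitive and includes $\preceq$. For the
second, let $q\xrightarrow{a}q'\in X$ and $q\preceq r$. There is a transition
$r\xrightarrow{a}r'$ with $q'\preceq r'$, and then $r'\in X$.
\end{proof}

The algorithm maintains a partition $P$ of $Q$ into \emph{blocks} and, for each block
$B$, a union of blocks $\Rel(B)$. For $q\in B$ we write $\Rel(q)=\Rel(B)$.

\begin{definition}
The pair $(P,\Rel)$ is \emph{sound} if each block $B$ is a union of classes and
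$\Rel(B)$ is a closed superset of $B$. For $X,Y\subseteq Q$, the operation $\Cut(X,Y)$
has two stages.
\begin{enumerate}
\item \emph{Split by $Y$:} replace each block $C$ by those of $C\cap Y$ and
$C\setminus Y$ that are nonempty. They inherit all the data attached to $C$.
\item For each resulting block $C$ that meets $X$, set $\Rel(C):=\Rel(C)\cap Y$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:cut}
If $Y$ is closed and $X\subseteq Y$, then $\Cut(X,Y)$ preserves soundness.
\end{lemma}
\begin{proof}
Since $Y$ is a union of classes, the split divides no class. After the split, a block
$C$ that meets $X$ lies inside $Y$. So $\Rel(C)\cap Y$ is a closed superset of $C$.
\end{proof}

\section{Base Algorithm}

Each block $B$ carries a second set $\Old(B)$, also written $\Old(q)$ for $q\in B$. It
is the last set that was propagated to the predecessors of $B$.

\medskip
\begin{algorithm}[H]
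\caption{$\mathrm{Sim}(T,P_{init},R_{init})$}
$P:=P_{init}$, with $\Rel(q):=\Rinit(q)$ and $\Old(q):=Q$ on each block\nllabel{l:init}\;
\textbf{forall} $a\in\Sigma$ \textbf{do} $\Cut(\pre_a(Q),\pre_a(Q))$\nllabel{l:first}\;
\While{some block $B$ has $\Old(B)\neq\Rel(B)$\nllabel{l:while}}{
  $V:=\Old(B)$;\quad $U:=\Rel(B)$;\quad $\Old(B):=U$\nllabel{l:old}\;
  \textbf{forall} $a\in\Sigma$ \textbf{do} $\Cut(\pre_a(B),\pre_a(U))$\nllabel{l:cut}\;
}
\end{algorithm}
\medskip

A \emph{round} is an iteration of the \textbf{while} loop. Within a round, $B$, $U$ and
$V$ are fixed sets of states, even if the cuts split $B$. We put $E=V\setminus U$.

Blocks are only ever split, and the sets $\Rel(q)$ only shrink. Hence $\Old(q)$, which
is $Q$ or a former value of $\Rel(q)$, is a union of blocks, includes $\Rel(q)$, and
only shrinks.

\begin{lemma}\label{lem:inv}
\begin{enumerate}
\item The pair $(P,\Rel)$ is always sound. In particular, $|P|\le k$.
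\item At line~\ref{l:while}, for all $q'\in Q$ and $a\in\Sigma$, the set
$\pre_a(\Old(q'))$ is a union of blocks, and it includes $\Rel(q)$ whenever
$q\xrightarrow{a}q'$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The initial pair is sound by Lemma~\ref{lem:closed} and ${\preceq}\subseteq\Rinit$.
The set $Q$ is closed and, by induction, $U$ is a closed superset of $B$. So
Lemmas~\ref{lem:closed} and \ref{lem:cut} apply to every cut.

2. The last assignment to $\Old(q')$, at line~\ref{l:init} or \ref{l:old}, was followed
by a call $\Cut(X,\pre_a(\Old(q')))$ with $X\supseteq\pre_a(\{q'\})$. This call made
both claims true. Splitting blocks and shrinking $\Rel$ keep them true.
\end{proof}

\begin{theorem}\label{th:correct}
The algorithm stops after at most $k^2$ rounds. Then $P=P_{sim}$, and $r\in\Rel(q)$ if
and only if $q\preceq r$.
\end{theorem}
\begin{proof}
View $Q\times Q$ as a $k\times k$ grid whose cells are the products of two classes. A
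round deletes $B\times E$, a nonempty union of cells, from the shrinking relation
$\{(q,r)\mid r\in\Old(q)\}$. So there are at most $k^2$ rounds.

At the end $\Old=\Rel$. By Lemma~\ref{lem:inv}(2), the relation
$\{(q,r)\mid r\in\Rel(q)\}\subseteq\Rinit$ then satisfies \eqref{eq:sim}, so it is
included in $\preceq$. It also includes $\preceq$, because $\Rel(q)$ is closed and
contains $q$. Finally, a block $B$ is a union of classes, and $B\subseteq\Rel(B)$ shows
that it is a single class.
\end{proof}

\section{Complexity}

We keep the conventions of \cite{Cec13}. Space is counted in bits. The LTS is
\emph{normalized}: states, letters and transitions are numbered consecutively, and
$n,|\Sigma|=O(m)$. Thus $k=O(m)$. The blocks of $P_{init}$ can be listed in linear
time, and a row of $R_{init}$ in $O(|P_{init}|)$ time. The machine has random access
and words of $\Theta(\log m)$ bits. Logarithms are taken to be at least $1$.

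\subsection{Hypotheses}\label{sec:hyp}

We store $\Rel$ and $\Old$ in one matrix indexed by $P\times P$. The entry $(C,D)$ is
\emph{live} if $D\subseteq\Rel(C)$, \emph{pending} if
$D\subseteq\Old(C)\setminus\Rel(C)$, and \emph{dead} otherwise. Each row has a list of
its pending entries. Section~\ref{sec:data} provides the following, after $O(m)$
preprocessing.
\begin{itemize}
\item In constant time, we can read or write an entry, find the block of a state or the
state-letter of a transition, and perform the choice at line~\ref{l:while}.
\item In time linear in the answer, we can list a block, a set $\pre_a(Q)$, the
transitions entering a state, or those of a state-letter. A list of transitions can be
grouped by label or by state-letter in linear time.
\item Splitting by a listed set $L$, and listing the resulting blocks inside $L$, takes
$O(|L|)$ time. In addition, extending the matrix takes $O(k^2)$ time over the whole run.
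\item The pending lists take $O(k^2\log k)$ bits. All the rest takes $O(k^2+m\log m)$.
\end{itemize}

\subsection{Common Analysis}

A round has no time to list the sets $\pre_a(U)$, or even the alphabet. It uses the sets
\[
  \Rem_a=\pre_a(V)\setminus\pre_a(U)=\pre_a(E)\setminus\pre_a(U).
\]

\begin{lemma}\label{lem:diff}
The cut for $a$ at line~\ref{l:cut} amounts to splitting by $\Rem_a$, and then
subtracting $\Rem_a$ from $\Rel(C)$ for each block $C$ that meets $\pre_a(B)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:inv}(2), at the start of the round, and hence throughout it,
$\pre_a(V)$ is a union of blocks and includes these sets $\Rel(C)$. The claim follows
because $\pre_a(U)$ and $\Rem_a$ are complementary subsets of $\pre_a(V)$.
\end{proof}

Let $\inc(X)$ be the set of transitions that end in $X$. By Lemma~\ref{lem:diff}, a
round can be performed in three steps.
\begin{enumerate}
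\item List the pending entries of row $B$, whose columns make up $E$, and mark them
dead. List $\inc(B)$, grouped by label, and $\inc(E)$, grouped by state-letter.
\item For each state-letter $(r,a)$ occurring in $\inc(E)$, \emph{test} whether
$r\in\pre_a(U)$. If not, add $r$ to $\Rem_a$.
\item For each $a$ with $\Rem_a\neq\emptyset$, split by $\Rem_a$. Then \emph{pair} each
$a$-transition $q\xrightarrow{a}q'$ of $\inc(B)$ with each block $D\subseteq\Rem_a$:
if the entry $(\text{block of }q,D)$ is live, make it pending.
\end{enumerate}

\begin{lemma}\label{lem:count}
A state belongs to $B$ in at most $k$ rounds, and to $E$ in at most $k$ rounds. A
transition is paired at most $k$ times during the whole run.
\end{lemma}
\begin{proof}
As seen in the proof of Theorem~\ref{th:correct}, the sets $B\times E$ are pairwise
disjoint nonempty unions of cells. At most $k$ of them meet a given row or column of
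the grid, which gives the first claim.

A block paired with $q\xrightarrow{a}q'$ lies in $\Rem_a$, so it leaves the shrinking
set $\pre_a(\Old(q'))$ in that round. The blocks paired with this transition are
therefore pairwise disjoint, and each includes a class.
\end{proof}

Line~\ref{l:init} takes $O(n+k^2)$ time. At line~\ref{l:first}, we split by $\pre_a(Q)$,
mark the blocks inside this set, and scan their rows. This takes
$O(|\Sigma|+k\sum_a|\pre_a(Q)|)=O(km)$ time in all.

Leave aside the tests, the pairings and the extensions of the matrix. Since
$\sum_a|\Rem_a|\le|\inc(E)|$, the rest of a round takes time
\[
  O(|B|+|E|+|\inc(B)|+|\inc(E)|).
\]
By Lemma~\ref{lem:count}, this sums to $O(k(n+m))$, and there are at most $km$
pairings. Therefore \emph{everything except the tests takes $O(km)$ time}. The same
lemma gives
\begin{equation}\label{eq:sum}
  \sum_{\text{rounds}}|\inc(E)|\le km.
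\end{equation}

\subsection{The Compromise}

During step~2, the live entries of row $B$ represent $U$. So we can test $(r,a)$ by
looking up the block of each $a$-successor of $r$. A state-letter is tested at most
once per round, so a round makes at most $\min(m,\,b\,|\inc(E)|)$ lookups. By
Theorem~\ref{th:correct} and \eqref{eq:sum}, the total is at most $\min(k^2m,\,bkm)$.
This proves the first result.

\begin{theorem}\label{th:compromise}
From $T$ and $(P_{init},R_{init})$, the pair $(P_{sim},R_{sim})$ can be computed in
$O(\min(k,b)\,km)$ time and $O(k^2\log k+m\log m)$ bits.
\end{theorem}

\subsection{The Time Efficient Version}

For each block $C$ and state-letter $(r,a)$, store the number of $a$-successors of $r$
in $\Old(C)$. Initializing these counters, and copying them to new blocks, takes $O(ks)$
time in all. In step~1, each transition of $\inc(E)$ decrements the counter of its
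state-letter in row $B$. By \eqref{eq:sum} there are at most $km$ decrements. A test
now compares a counter with zero.

The counters take $O(ks\log n)$ bits. This absorbs the term $k^2\log k$ under the
inequality $n\le s$, which is assumed throughout \cite{Cec13} (see its
inequality~(1)).

\begin{theorem}\label{th:time}
From $T$ with $n\le s$ and $(P_{init},R_{init})$, the pair $(P_{sim},R_{sim})$ can be
computed in $O(km)$ time and $O(ks\log n+m\log m)$ bits.
\end{theorem}

\begin{remark}
The inequality $n\le s$ can fail if the set $Z$ of states without successors is
nonempty. The output alone may then exceed the space bound, but the bound still holds
for the working memory. Split $P_{init}$ first by the closed set $Q\setminus Z$. No cut
affects a block inside $Z$, so such a block needs at most one round. Do these rounds
first. The row and counters of such a block need not be stored: if each block remembers
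its initial block, they can be rebuilt from the input in $O(k+s)$ time, once for the
round and once for the output. At most $\min(k,s)$ rows remain, each of
$O(k\log k+s\log n)$ bits.
\end{remark}

\subsection{The Space Efficient Version}

Take the compromise version and drop the pending lists. Step~1 finds the pending
entries by scanning row $B$. This adds $O(k)$ time per round, hence
$O(k^3)=O(k^2m)$ in all.

\begin{theorem}\label{th:space}
From $T$ and $(P_{init},R_{init})$, the pair $(P_{sim},R_{sim})$ can be computed in
$O(k^2m)$ time and $O(k^2+m\log m)$ bits.
\end{theorem}

\section{Data Structures}\label{sec:data}

It remains to meet the hypotheses of Section~\ref{sec:hyp}.

\paragraph{Transitions.}
Bucket sorts by target, and by source and label, take $O(m)$ time. They number the
state-letters and give the required lists of transitions and the sets $\pre_a(Q)$. For
grouping during a round, and for the sets $\Rem_a$, we use arrays of lists indexed by
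labels or state-letters. Each array is allocated once and comes with a list of its
nonempty slots. It is thus traversed and cleared in time linear in its content.

\paragraph{Partition.}
A block has a number, a size and a doubly linked list of states. Each state points to
its block. To split by $L$, group the states of $L$ by block, in the way just
described. A group that fills its block leaves it unchanged. Any other group is moved
to a new block. This takes $O(|L|)$ time and yields the blocks inside $L$.

\paragraph{Matrix.}
When $D$ is split off $C$, copy row $C$ to a new row $D$, and then column $C$ to a new
column $D$. This takes $O(k)$ time and happens fewer than $k$ times.

Whenever the value ``pending'' is written, including during initialization and copying,
append the column number to the list of that row. Also push the row on a stack, unless
a flag shows that it is already there. Line~\ref{l:while} pops a row and clears its
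flag, and step~1 empties its list. Entries cease to be pending only in that step. So
the lists hold exactly the pending entries, and at line~\ref{l:while} the stack holds
exactly the rows that have one.

\paragraph{Space.}
The matrix, the pending lists and the counters (when used) are packed rectangular
arrays, with entries of $2$, $O(\log k)$ and $O(\log n)$ bits respectively. They start
with room for $|P_{init}|$ blocks. When the room is exhausted, we double it and copy
the arrays, widening the column numbers by one bit. The room never exceeds $2k$, and
the sizes grow geometrically. So all the copies together cost a constant times the last
one, in both time and space. Everything else occupies $O(m)$ words, that is,
$O(m\log m)$ bits.

\section{Future Work}

Only the tests of step~2 and the pending lists distinguish the three versions. We do
not know whether $O(km)$ time and $O(k^2+m\log m)$ bits can be reached together on LTS.
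It would also be interesting to see whether closed sets can shorten the proof of the
better trade-off that \cite{Cec17} obtains for unlabelled systems.

\end{document}
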